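\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,stmaryrd,fullpage,enumerate}

\newcommand{\LA}{\mathop{}\!\mathrm{La^*}}
\newcommand{\RLA}{\mathop{}\!\mathrm{La_R^*}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\title{Exact rainbow Tur\'an numbers of tree posets and the diamond}
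\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\RLA(n,P)$ be the largest size of a family of subsets of $[n]$ that can be partitioned into antichains so that no induced copy of the poset $P$ has all its sets in different parts. Patk\'os found the asymptotics of this function for tree posets and complete bipartite posets, and placed its leading coefficient for the diamond between $3$ and $3+\frac16$. We determine the exact value in all three cases. For a tree or forest poset on $k\ge 3$ elements and large $n$, it exceeds the size of the $k-1$ middle layers by $0$, $1$, $2$, $n+1$, $n+2$ or $2n+2$, according to an explicit rule, and we describe all extremal families. For the diamond, it is the size of the three middle layers for every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Forbidden subposet problems ask how large a family of subsets of $[n]=\{1,\dots,n\}$ can be if its inclusion order avoids a given pattern. In this paper copies are always induced: a \textit{copy} of a poset $P$ is a family that is isomorphic to $P$ under inclusion. We write $\LA(n,P)$ for the largest size of a \textit{$P$-free} family $\cF\subseteq 2^{[n]}$, that is, one with no copy of $P$. The area was started by Katona and Tarj\'an \cite{KT}. Its model result is the theorem of Erd\H os \cite{E} that a family with no chain of $h+1$ sets has size at most $\Sigma(n,h)$, the sum of the $h$ largest binomial coefficients of order $n$. By \textit{$h$ middle layers} we mean $h$ consecutive layers $\binom{[n]}{j}$ of total size $\Sigma(n,h)$.

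A poset is a \textit{tree} (\textit{forest}) \textit{poset} if its undirected Hasse diagram is a tree (forest). Extending work of Bukh \cite{B}, Boehnlein and Jiang \cite{BJ} determined $\LA(n,T)$ asymptotically for every tree poset $T$. Exact results are rare. They are known, for example, when a Y-shaped tree is forbidden together with its dual \cite{GMNPV,MMUW,MT,TW}.

Patk\'os \cite{P} introduced a rainbow version of the problem. A coloring of a poset is \textit{proper} if its color classes are antichains, and a subposet is \textit{rainbow} if no color is repeated on it. Let $\RLA(n,P)$ be the largest size of a family $\cF\subseteq 2^{[n]}$ that has a proper coloring with no rainbow copy of $P$. We denote by $A_k$ the $k$-element antichain, and by $P\olessthan Q$ the poset obtained by placing all of $P$ below all of $Q$. Put $K_{s_1,\dots,s_r}=A_{s_1}\olessthan\dots\olessthan A_{s_r}$. The \textit{diamond} is $\Diamond=K_{1,2,1}$.

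\begin{thm}[Patk\'os \cite{P}]\label{old}\
\begin{enumerate}[(i)]
\item If $T$ is a tree poset, then $\RLA(n,T)=(|T|-1+o(1))\binom{n}{\lfloor n/2\rfloor}$.
\item If $k\ge2$ and $n$ is large, then $\RLA(n,A_k)=\Sigma(n,k-1)+2$.
\item If $s,t\ge2$, then $\RLA(n,K_{s,t})=(s+t+o(1))\binom{n}{\lfloor n/2\rfloor}$.
\item $(3+o(1))\binom{n}{\lfloor n/2\rfloor}\le\RLA(n,\Diamond)\le(3+\frac16+o(1))\binom{n}{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{thm}

To our knowledge these bounds have not been improved. We replace (i), (iii) and (iv) by exact results. The answer for trees depends on which very large and very small sets can be added to the middle layers. Call $P$ \textit{forked} if $P=D\olessthan A_r$ with $D\ne\emptyset$ and $r\ge3$. Let
\[
\cR_n(P)=\begin{cases}
\emptyset&\text{if $P$ has a largest element,}\\
\binom{[n]}{n-1}\cup\{[n]\}&\text{if $P$ is forked,}\\
\{[n]\}&\text{otherwise,}
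\end{cases}
\]
and $\tau_n(P)=|\cR_n(P)|$. With $P'$ denoting the dual of $P$, put $\cE_n(P)=\cR_n(P)\cup\{[n]\setminus R:R\in\cR_n(P')\}$. Our main result is the following.

\begin{thm}\label{tree}
Let $T$ be a forest poset on $k\ge3$ elements. If $n\ge n_0(k)$, then
\[
\RLA(n,T)=\Sigma(n,k-1)+\tau_n(T)+\tau_n(T').
\]
The extremal families are exactly the unions of $k-1$ middle layers with $\cE_n(T)$.
\end{thm}

For $k=2$ the same formula holds by Sperner's theorem and Theorem \ref{old} (ii). As examples, for large $n$ we have $\RLA(n,K_{1,2})=\Sigma(n,2)+1$, but $\RLA(n,K_{1,3})=\Sigma(n,3)+n+1$. Applying the theorem to $K_{s,1,t}$ will give the next statement.

\begin{cor}\label{bip}
If $s,t\ge2$ and $n$ is large, then $\RLA(n,K_{s,t})=\Sigma(n,s+t)+2+n(\mathbf 1_{s\ge3}+\mathbf 1_{t\ge3})$.
\end{cor}

Tompkins \cite{T} recently showed that middle layers are not even asymptotically optimal in the uncolored problem for the diamond. In the rainbow problem they are exactly optimal. Following \cite{P}, let $O_2$ consist of a two-element chain and an element incomparable to both, and let $H_2=A_1\olessthan O_2\olessthan A_1$ be the pentagon.

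\begin{thm}\label{diamond}
For every $n\ge2$, we have $\RLA(n,\Diamond)=\LA(n,H_2)=\Sigma(n,3)$.
\end{thm}

A poset on at most four elements is a forest, $K_{2,2}$ or $\Diamond$, so $\RLA(n,P)$ is now known for all such posets when $n$ is large.

In Section 2 we find trees that force a rainbow copy of a given forest. Section 3 contains the proofs of the results above, and Section 4 lists what remains open.

\medskip

\textbf{Notation and terminology.} We write $D_P(x)=\{y\in P:y\le x\}$ and $U_P(x)=\{y\in P:y\ge x\}$. A \textit{downtree} is a tree poset with a largest element, its \textit{root}. Arcs of Hasse diagrams point upwards. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$, and $\max\{a,0\}$ to $a_+$.

Throughout, $\sigma$ is a uniformly random maximal chain of $2^{[n]}$, identified with an ordering of $[n]$. For a family $\cG$, let $f_\cG=|\sigma\cap\cG|$. The \textit{Lubell mass} of $\cG$ is $\lambda_n(\cG)=\E f_\cG=\sum_{G\in\cG}\binom{n}{|G|}^{-1}$. It is at most $1$ for an antichain.

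\section{A result on poset rainbow forcing}

As in \cite{P}, a poset $W$ \textit{rainbow forces} $T$ if every proper coloring of $W$ has a rainbow copy of $T$. Theorem \ref{old} (i) was proved using a forcing tree with $|T|$ levels. We show that $|T|-1$ levels and one additional arc suffice, whichever level that arc is placed in.

An \textit{$(h,i)$-bridged tree} is a finite tree poset $W$ with a level function $\ell:W\to[h]$ such that one arc of the Hasse diagram, the \textit{bridge}, has both ends on level $i$, and every other arc goes from some level $j$ to level $j+1$.

\begin{thm}\label{force}
Let $T$ be a forest poset on $h+1\ge3$ elements. For every $i\in[h]$, some $(h,i)$-bridged tree rainbow forces $T$.
\end{thm}

We first work in an infinite poset. Take the countable tree with levels $1,\dots,h$ in which all arcs go from one level to the next, and every vertex has infinitely many neighbors on each level adjacent to its own. Form $\bW=\bW_i$ from two copies of this tree by adding a bridge from a level $i$ vertex of the first to a level $i$ vertex of the second. Order $\bW$ by directed paths, and fix a proper coloring $c$ of it.

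A \textit{drawing} of a tree poset $Q$ is a subdivision of its directed Hasse diagram inside that of $\bW$. We write $\phi(q)$ for the vertex representing $q$. Paths in a tree are unique, so $\phi(Q)$ is a copy of $Q$. A \textit{stem} is a directed path $y_1<\dots<y_m$ with $\ell(y_j)\in\{j-1,j\}$ for all $j$. For a set $K$ of colors, let $K(w)=K\cap c(D_\bW(w))$. We call $w$ \textit{down-saturated by $K$} if $|K(w)|\ge\ell(w)$.

The next lemma adapts the embedding idea of \cite[Lemma 3.1]{P}. The new point is that only the last branch at each vertex needs the full height.

\begin{lem}\label{down}
Let $y_1<\dots<y_m$ be a stem, $R$ a finite set of vertices, $K$ a finite set of colors, and $D$ a downtree with $|D|+|K(y_m)|\le m$. Then $D$ has a drawing such that
\begin{enumerate}
\item its root is on the stem, and its vertices off the stem avoid $R$,
\item $\phi(D)$ is rainbow and uses no color of $K$,
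\item every vertex of $\phi(D)$ is down-saturated by $K\cup c(\phi(D))$.
\end{enumerate}
If $K=\emptyset$, then the root can be placed at $y_{|D|}$.
\end{lem}

\begin{proof}
We use induction on $|D|$. Let $a\ge1$ be least with $|D|+|K(y_a)|\le a$. With the convention $K(y_0)=\emptyset$, minimality gives
\[
a\le |D|+|K(y_{a-1})|\le|D|+|K(y_a)|\le a.
\]
So $K(y_a)=K(y_{a-1})$, and since $c$ is proper, $c(y_a)\notin K$. Place the root at $y_a$.

Let $D_1,\dots,D_s$ be the downtrees left after deleting the root. We draw them in this order. Let $K_j$ consist of $K$ and the colors of $\phi(D_1),\dots,\phi(D_{j-1})$. For every $y<y_a$,
\[
|D_j|+|K_j(y)|\le |K(y_a)|+|D_1|+\dots+|D_j|.
\]
The right side is at most $a-2$ if $j<s$, and equals $a-1$ if $j=s$. For $j<s$, take a path that descends from $y_a$ level by level to level $1$, and whose vertices below $y_a$ avoid $R$, the given stem and everything drawn so far. These vertices form a stem of size $\ell(y_a)-1\ge a-2$. For $j=s$, use the stem $y_1<\dots<y_{a-1}$. In both cases apply induction to $D_j$ and $K_j$, with the given stem and the earlier drawings added to $R$. Then join the root of $D_j$ to $y_a$ along its stem.

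The color $c(y_a)$ does not occur below $y_a$, so (1) and (2) hold. Property (3) holds at $y_a$ because $|K(y_a)|+|D|=a\ge\ell(y_a)$, and at the other vertices by induction.
\end{proof}

Reversing all arcs and replacing $\ell$ by $h+1-\ell$ turns $\bW_i$ into $\bW_{h+1-i}$. This gives the dual notion of \textit{up-saturated} vertices and a dual form of the lemma.

\begin{proof}[Proof of Theorem \ref{force}]
It suffices to find a rainbow $T$ in $\bW$ for every proper coloring $c$. Indeed, exhaust $\bW$ by an increasing sequence of finite subtrees containing the bridge. Each has finitely many colorings up to renaming colors. If none of them rainbow forced $T$, then K\H onig's lemma would give a proper coloring of $\bW$ with no rainbow $T$.

Let $v\in T$ have degree at most $1$ in the Hasse diagram. As we treat all $i$ at once, we may assume by duality that $v$ is maximal. Fix a stem $z_1<\dots<z_{h+1}$ in which $z_iz_{i+1}$ is the bridge, and call it the \textit{spine}. We first draw $T-v$, writing $K$ for the current set of colors of the vertices $\phi(p)$. The drawn part will stay rainbow, and connected within each component of $T$. We also maintain the following property.
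\begin{itemize}
\item[($*$)] For each drawn $p$, either $D_T(p)$ is drawn and $\phi(p)$ is down-saturated by $K$, or $U_T(p)$ is drawn and $\phi(p)$ is up-saturated by $K$.
\end{itemize}

If $v$ covers an element $u$, put $m=|D_T(u)|$ and draw $D_T(u)$ by Lemma \ref{down} with $\phi(u)=z_m$. If $v$ is isolated, put $m=0$. In each component not containing $v$, choose an element $p$ and draw $D_T(p)$ by Lemma \ref{down} on a stem of size $h$. This is possible as $|D_T(p)|+|K|\le h$. Since $h\ge2$, these stems can be taken arbitrarily far from the spine and from each other. Directed paths in $\bW$ have at most $h+1$ vertices, so we can ensure in this way that the final drawings of different components are mutually incomparable.

Suppose an undrawn element $t\ne v$ is adjacent to a drawn element $p$. Say $t$ covers $p$; the other case is dual. By ($*$), the vertex $w=\phi(p)$ is down-saturated, so at most $|K|-\ell(w)$ colors of $K$ occur strictly above $w$. As $T$ is a forest, $U_T(t)$ contains neither $v$ nor a drawn element. Hence
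\[
|U_T(t)|+|K|-\ell(w)\le h-\ell(w).
\]
So the dual of Lemma \ref{down} applies to a path of $h-\ell(w)$ new vertices ascending from $w$. It draws $U_T(t)$ with new colors, avoiding the spine and all earlier drawings. Join $\phi(t)$ to $w$ along the path. Property ($*$) is preserved.

When $T-v$ is drawn, we have $|K|=h$. At least $m$ colors of $K$ occur at or below $z_m$ if $m>0$. So in every case at most $h-m$ colors of $K$ occur on $z_{m+1},\dots,z_{h+1}$. These $h+1-m$ vertices have distinct colors, and we place $v$ at one whose color is not in $K$.
\end{proof}

\section{Exact results on $\RLA(n,P)$}

We pass from Lubell mass to size through the following identity. Let $b$ be the $h$th largest of the numbers $\binom n0,\dots,\binom nn$, and let $\rho_j$ be the density of $\cG$ in $\binom{[n]}j$. Since $|\cG|=\sum_j\rho_j\binom nj$ and $\lambda_n(\cG)=\sum_j\rho_j$,
\begin{equation}\label{size}
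\Sigma(n,h)-|\cG|=b\bigl(h-\lambda_n(\cG)\bigr)+\sum_{j:\binom nj>b}(1-\rho_j)\left(\tbinom nj-b\right)+\sum_{j:\binom nj<b}\rho_j\left(b-\tbinom nj\right).
\end{equation}

\subsection{Families with no bridged trees}
Let $\cB=\cB_{n,\varepsilon}$ be the family of all $X\subseteq[n]$ with $\bigl||X|-n/2\bigr|\le\varepsilon n$. We prove a bound with no error term for subfamilies of $\cB$.

\begin{thm}\label{band}
Let $h\ge2$, and let $W_i$ be an $(h,i)$-bridged tree for each $i\in[h]$. There is $\varepsilon>0$ such that every $\cG\subseteq\cB_{n,\varepsilon}$ containing none of $W_1,\dots,W_h$ satisfies
\[
\E|f_\cG-h|\le3\bigl(h-\lambda_n(\cG)\bigr).
\]
In particular, $\lambda_n(\cG)\le h$.
\end{thm}

As in \cite{B,BJ}, we pass to a structure in which trees can be embedded greedily, and the estimate in Step 2 follows an idea of \cite{BJ}. It is the choice of subfamily in Step 1 that avoids any loss.

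\begin{proof}
Put $N=\max_i|W_i|$, $\delta=1/(3h^2)$ and $\varepsilon=\delta/(16N)$.

\textit{Step 1: the subfamily.} Let $g(j)=(j-h+1)_++(j-h)_+-j/h$, and choose $\cK\subseteq\cG$ maximizing $\E g(f_\cK)$. We have $g(j)-g(j-1)\le2\cdot\mathbf 1_{j\ge h}-1/h$. Deleting one set from $\cK$ does not increase $\E g(f_\cK)$, so
\begin{equation}\label{core}
\Prob(f_\cK\ge h\mid X\in\sigma)\ge\frac1{2h}\qquad\text{for all }X\in\cK.
\end{equation}

\textit{Step 2: generic sets.} Let $X\in\cB$, and let $\cZ\subseteq\cB$ with $|\cZ|\le N$. Call $Y\subsetneq X$ \textit{$\cZ$-generic below $X$} if every $Z\in\cZ$ with $Z\subseteq Y$ or $Y\subseteq Z$ contains $X$. Given $X\in\sigma$, with probability at least $1-\delta$ all sets of $\sigma\cap\cB$ strictly below $X$ are $\cZ$-generic below $X$.

To see this, descend from $X$ along $\sigma$, and take $Z\in\cZ$ and $x\in X\setminus Z$. To reach a subset of $Z$ within $\cB$, we must delete $x$ in the first $2\varepsilon n$ steps. To reach a superset of $Z$, we need $Z\subset X$, and the first deleted element must be one of the at most $2\varepsilon n$ elements of $X\setminus Z$. Each event has probability at most $2\varepsilon n/|X|\le8\varepsilon$, and we sum over $Z$.

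Put $\cD_0=\cK$. Let $\cD_j$ consist of those $X\in\cK$ such that, for every $\cZ$ as above, some member of $\cD_{j-1}$ is $\cZ$-generic below $X$. Define generic sets above $X$ and the families $\cU_j$ dually. We claim that for $X\in\cK\setminus\cD_j$,
\begin{equation}\label{depth}
\Prob(\sigma\text{ has at least $j$ members of $\cK$ strictly below }X\mid X\in\sigma)\le j\delta.
\end{equation}
Indeed, $\sigma$ meets $\cD_{j-1}$ strictly below $X$ with conditional probability at most $\delta$. This settles $j=1$. For $j>1$, condition also on the largest member $Y$ of $\sigma\cap\cK$ strictly below $X$. The part of $\sigma$ below $Y$ is still uniform, so if $Y\notin\cD_{j-1}$, then induction applies to $Y$. This proves \eqref{depth}.

If $X\in\cK$ lay in neither $\cD_j$ nor $\cU_{h-j}$, then \eqref{depth} and its dual would give $\Prob(f_\cK\ge h\mid X\in\sigma)\le h\delta$, contradicting \eqref{core}. Thus
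\begin{equation}\label{cover}
\cD_j\cup\cU_{h-j}=\cK\qquad\text{for }0\le j\le h.
\end{equation}

\textit{Step 3: levels.} For $j\in[h]$ put $\cL_j=\cD_{j-1}\cap\cU_{h-j}$. These families cover $\cK$: given $X$, take the largest $j\in[h]$ with $X\in\cD_{j-1}$ and use \eqref{cover}.

Let $X\in\cL_j$ with $j>1$, and let $\cZ$ be given. Among the members of $\cD_{j-2}$ that are $\cZ$-generic below $X$, choose a minimal one, $Y$. A set that is $\cZ$-generic below $Y$ is also $\cZ$-generic below $X$, so $Y\notin\cD_{j-1}$. By \eqref{cover}, $Y\in\cL_{j-1}$. Dually, if $j<h$, then some member of $\cL_{j+1}$ is $\cZ$-generic above $X$.

Suppose that some $\cL_i$ contains sets $X\subsetneq X'$. Map the bridge of $W_i$ to this pair. Add the other vertices $w$ one at a time, each adjacent to an earlier vertex $p$. Map $w$ to a member of $\cL_{\ell(w)}$ that is $\cZ$-generic below or above the image of $p$, as appropriate, where $\cZ$ consists of all earlier images. If $w<p$, then the earlier vertices comparable to $w$ are exactly those in $U_{W_i}(p)$, and genericity gives the same relations among the images. The case $w>p$ is dual. We obtain a copy of $W_i$, a contradiction.

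So every $\cL_i$ is an antichain, and $f_\cK\le h$ always. As $g(j)\le0$ for $0\le j\le h$, we get $\E g(f_\cG)\le\E g(f_\cK)\le0$. Also $g(j)\ge(1-\frac1h)(j-h)+(j-h)_+$, so
\[
\E(f_\cG-h)_+\le\left(1-\tfrac1h\right)\bigl(h-\lambda_n(\cG)\bigr).
\]
This gives $\lambda_n(\cG)\le h$, and the theorem follows from $|j-h|=2(j-h)_++(h-j)$.
\end{proof}

\begin{cor}\label{stab}
Let $\cG$ be as in Theorem \ref{band}, let $n$ be large, and suppose $|\cG|\ge\Sigma(n,h)-\theta b$ with $\theta\ge0$. Then there are $h$ middle layers in each of which $\cG$ has density at least $1-O(n^2\theta)$.
\end{cor}

\begin{proof}
All terms on the right of \eqref{size} are nonnegative, and every $\binom nj\ne b$ differs from $b$ by at least $b/n$. Hence $h-\lambda_n(\cG)\le\theta$, and the factors $1-\rho_j$ and $\rho_j$ in the two sums add up to at most $n\theta$. Put $\eta=(n+3)\theta$. By Theorem \ref{band}, with probability at least $1-\eta$ the chain $\sigma$ has exactly $h$ members of $\cG$, including one in each layer larger than $b$ and none in layers smaller than $b$. If $n-h$ is odd, only $h$ layers have size at least $b$, and we are done.

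Otherwise, put $p=(n-h)/2$. The layers $p+1,\dots,p+h-1$ have density at least $1-\eta$. With probability at least $1-\eta$, exactly one of the sets of $\sigma$ of sizes $p$ and $p+h$ lies in $\cG$. In particular $\rho_p+\rho_{p+h}\ge1-\eta$.

Say that a pair of sets is \textit{split} if exactly one of them is in $\cG$. A uniformly random pair of $p$-sets differing by one swap is split with probability at most $2\eta$, as we see by comparing both with a random common superset of size $p+h$. Join two independent uniform $p$-sets by a random shortest sequence of swaps. Given its length, which is at most $n$, each step is such a uniformly random pair. Hence $2\rho_p(1-\rho_p)\le2n\eta$, so $\min\{\rho_p,1-\rho_p\}\le2n\eta$. Therefore $\rho_p$ or $\rho_{p+h}$ is at least $1-(2n+1)\eta$.
\end{proof}

\subsection{Tree posets and complete bipartite posets}
It remains to deal with sets far from the middle. We need two lemmas.

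\begin{lem}\label{layers}
Fix $h\ge1$, $\gamma>0$, a forest poset $Q$, and a map $\ell:Q\to\{0,\dots,h\}$ with $\ell(a)\le\ell(a')$ whenever $a\le a'$. Let $V$ be a set and $p$ an integer such that $p$ and $|V|-p$ are large. Let $\mathbf Y$ contain at least a $\gamma$ fraction of the chains $Y_0\subset\dots\subset Y_h\subseteq V$ with $|Y_j|=p+j$. Then there are sets $\psi(a)$ of size $p+\ell(a)$, for $a\in Q$, each lying on a chain of $\mathbf Y$, with the following property: $\psi(a)\subseteq\psi(a')$ if and only if the undirected Hasse diagram of $Q$ has a path from $a$ to $a'$ along which $\ell$ never decreases.
\end{lem}

\begin{proof}
As long as there is a set for which the chains of $\mathbf Y$ through it form a positive fraction, smaller than $\gamma/(h+2)$, of all chains through it, delete these chains from $\mathbf Y$. In total we delete at most a $(h+1)\gamma/(h+2)$ fraction of all chains, so some remain. Call the sets on the remaining chains \textit{alive}. For each alive set, at least a $\gamma/(h+2)$ fraction of its neighbors in each adjacent layer among $p,\dots,p+h$ are alive.

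In the Hasse diagram of $Q$, contract the edges on which $\ell$ is constant. Subdivide the other edges so that $\ell$ changes by one along each edge. Join the components into a tree by paths of the same kind, each containing both an upward and a downward step. This tree has bounded size. So we can map it greedily to alive sets of the prescribed sizes so that each edge adds or removes one element of $V$, and different edges use different elements. Then one image is contained in another exactly when the path from the first to the second has no downward step.
\end{proof}

\begin{lem}\label{order}
Let $T$ be a forest poset on $h+1$ elements that is not forked. Then there are a maximal element $t$, an integer $0\le m\le h$ and a linear extension $t_1,\dots,t_h$ of $T-t$ such that $D_T(t)-t=\{t_1,\dots,t_m\}$ and the following holds. If $0<m<h$ and $t_{m+1}$ covers $t_m$, then only $t$ and $t_{m+1}$ cover $t_m$.
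\end{lem}

\begin{proof}
Suppose not. For a maximal $t$, put $D=D_T(t)-t$ and $U=T\setminus D_T(t)$. Both sets must be nonempty. Any maximal element of $D$ can serve as $t_m$, and any minimal element of $U$ as $t_{m+1}$. So each maximal element of $D$ is covered by $t$, by all minimal elements of $U$, and by at least three elements in total. Two maximal elements of $D$ would create a cycle. Hence $D$ has a largest element $u_t$, and $u_t$ is comparable to all of $T$.

If $u_t<u_{t^*}$ for another maximal element $t^*$, then $u_t<u_{t^*}<t$, although $t$ covers $u_t$. So all $u_t$ are equal to one element $u$. All maximal elements cover $u$, so every element strictly above $u$ is maximal. Thus $T=D_T(u)\olessthan A_r$ with $r\ge3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Put $h=k-1$. Note that if $T=D\olessthan A_r$ is forked, then $D$ has a largest element, since $T$ is a forest.

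\textit{Lower bound.} Color the union of $h$ middle layers and $\cE_n(T)$ by set size, and suppose it has a rainbow copy of $T$. By the definition of $\cE_n(T)$, the copy contains neither $[n]$ nor $\emptyset$.

Suppose that it contains a set $[n]-x$. Then $T=D\olessthan A_r$ is forked and $[n]-x$ is one of the $r$ maximal sets. Let $B$ represent the largest element of $D$. If the family contains singletons, then $T$ has at least three minimal elements, so $B$ is not a singleton. Hence $B$ and the other $r-1\ge2$ maximal sets lie in the middle layers, and $|B|+1$ and $|B|+2$ are sizes of middle layers. If the copy had sets of both these sizes, they would be maximal in it, and so would contain $x$. The smaller one would be $B+x$ and would be contained in the larger one, which is impossible. So the copy misses a middle layer above $B$.

Dually, if the copy contains a singleton, then it misses a middle layer below its smallest non-minimal set. When both cases occur, the two missed layers are distinct. So the copy has at most $h$ sets, a contradiction.

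\textit{Upper bound.} Let $c$ be a proper coloring of $\cF$ with no rainbow $T$, and assume $|\cF|\ge\Sigma(n,h)+|\cE_n(T)|$. Take $W_1,\dots,W_h$ from Theorem \ref{force} and $\varepsilon$ from Theorem \ref{band}. Put
\[
\cG=\cF\cap\cB,\qquad \cO=\cF\setminus(\cB\cup\cE_n(T)),\qquad\theta=|\cO|/b.
\]
Then $\cG$ contains no $W_i$, and $|\cG|\ge\Sigma(n,h)-\theta b$. By Corollary \ref{stab}, $\cG$ has density at least $1-O(n^2\theta)$ in each of some middle layers $p+1,\dots,p+h$. If $\cO=\emptyset$, then $\cG$ contains these layers, and it contains nothing else because $\lambda_n(\cG)\le h$. In that case $\cF$ is one of the stated families. So assume $\cO\ne\emptyset$. We will find a rainbow $T$.

Some layer $\binom{[n]}q$ contains at least $|\cO|/(n+1)$ members of $\cO$. Taking complements and replacing $T$ by $T'$ if necessary, assume $q>n/2+\varepsilon n$. Then $\binom nq\le2^ne^{-2\varepsilon^2n}$ by Hoeffding's inequality, while $b\ge2^n/n$. So $\cO$ has density at least $\theta e^{\varepsilon^2n}$ in this layer.

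Let $S$ and $Y_j$ be the sets of $\sigma$ of sizes $q$ and $p+j$. Let $x$ be the last element in the ordering $\sigma$, and $y$ the one before it. Consider the event
\begin{equation}\label{good}
Y_j,\ Y_{j-1}+x,\ Y_{j-1}+y\in\cF\qquad\text{for all }j\in[h].
\end{equation}
Each of these sets is uniform in its layer, so \eqref{good} fails with probability $O(n^2\theta)$. For large $n$ this is less than $\frac12\Prob(S\in\cO)$. We can therefore fix $S\in\cO$, $x$ and $y$ so that \eqref{good} holds for at least half of the chains $Y_0\subset\dots\subset Y_h$ in $V=S\setminus\{x,y\}$. Since $S\notin\cR_n(T)$, we have $x\notin S$ if $T$ has no largest element, and $x,y\notin S$ if $T$ is forked.

If $T$ is not forked, take $t,m,t_1,\dots,t_h$ from Lemma \ref{order}. If $T=D\olessthan A_r$ is forked, let $t_1,\dots,t_m$ be a linear extension of $D$. When \eqref{good} holds, the sets
\[
Y_1,\dots,Y_m,\ Y_m+x,\dots,Y_{h-1}+x
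\]
form a chain in $\cF$, so they have $h$ distinct colors. Map the colors to $[h]$ independently and uniformly at random. By averaging, there is a map $\chi$ for which at least a $\frac12h^{-h}$ fraction of the chains satisfy both \eqref{good} and
\begin{equation}\label{hash}
\chi(c(Y_j))=j\quad(1\le j\le m),\qquad \chi(c(Y_{j-1}+x))=j\quad(m<j\le h).
\end{equation}
We apply Lemma \ref{layers} to the collection $\mathbf Y$ of these chains.

\textit{Case 1: $T$ is not forked.} Obtain $Q$ from $T$ by replacing $t$ with a chain $u_{m+1}<\dots<u_h$, which is empty if $m=h$. Set $\ell(u_j)=j$, $\ell(t_j)=j$ for $j\le m$, and $\ell(t_j)=j-1$ for $j>m$. Take $\psi$ from Lemma \ref{layers}. The set $U=\{t_{m+1},\dots,t_h\}$ is closed upwards in $Q$. Put $\phi(a)=\psi(a)+x$ for $a\in U$, and $\phi(a)=\psi(a)$ otherwise. By \eqref{good} these sets lie in $\cF$, and by \eqref{hash} the sets $\phi(t_1),\dots,\phi(t_h)$ have distinct colors.

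We check that $\phi(Q)$ is a copy of $Q$. Clearly $a\le a'$ implies $\phi(a)\subseteq\phi(a')$. Suppose $\phi(a)\subseteq\phi(a')$ but $a\not\le a'$. Then $\psi(a)\subseteq\psi(a')$, so there is a path from $a$ to $a'$ that traverses an arc backwards although $\ell$ never decreases along it. This step can only go from $t_{m+1}$ to $t_m$. The set $Q\setminus U$ is connected and lies on the $t_m$ side of this edge, so $a\in U$. By Lemma \ref{order}, $a'\in\{t_m,u_{m+1},\dots,u_h\}$. Thus $x\in\phi(a)\setminus\phi(a')$, a contradiction.

The set $S$ properly contains $\phi(a)$ for $a\notin U$. If $U\ne\emptyset$, then $x\notin S$, so $S$ is incomparable to all of $\phi(U)$. Hence each set in the chain $\phi(u_{m+1}),\dots,\phi(u_h),S$ completes $\phi(T-t)$ to a copy of $T$. This chain has $h-m+1$ colors, none of which occurs on $\phi(t_1),\dots,\phi(t_m)$. As $|U|=h-m$, one of the completions is rainbow.

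\textit{Case 2: $T=D\olessthan A_r$ is forked.} Now $h=m+r-1$. Obtain the tree poset $Q$ by placing $r$ mutually incomparable chains $u^a_{m+1}<\dots<u^a_h$, for $a\in[r]$, above $D$. Write $u^a_m=t_m$. Take $\psi$ from Lemma \ref{layers} with $\ell(t_j)=j$ and $\ell(u^a_j)=j$. By \eqref{hash}, $\psi(D)$ is a rainbow copy of $D$. Above it, $\cF$ contains the chains
\begin{align*}
\cC_a&=\{\psi(u^a_j)+x:m<j<h\}\qquad(1\le a\le r-2),\\
\cC_{r-1}&=\{\psi(u^{r-1}_j)+y:m\le j<h\},\\
\cC_r&=\{\psi(u^r_j):m<j\le h\}\cup\{S\}.
\end{align*}
Since $\psi(Q)$ is a copy of $Q$ and $x,y\notin S$, sets from different chains are incomparable. Also $|\cC_a|\ge a$ for all $a$. So we can pick sets of distinct colors from $\cC_1,\dots,\cC_r$ in turn. Together with $\psi(D)$ they form a rainbow copy of $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bip}]
The stated value is $\RLA(n,K_{s,1,t})$ by Theorem \ref{tree}. It is an upper bound because $K_{s,1,t}$ contains $K_{s,t}$. Conversely, color an extremal family for $K_{s,1,t}$ by set size, and suppose it has a rainbow $K_{s,t}$. The union $B$ of the $s$ lower sets lies strictly between the lower and the upper sets. Some lower set has size at least $2$ and some upper set has size at most $n-2$, so $B$ belongs to one of the middle layers. Adding $B$ gives a rainbow $K_{s,1,t}$, which we showed to be impossible.
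\end{proof}

\subsection{The diamond}
Theorem \ref{diamond} will follow from an LYM-type inequality.

\begin{thm}\label{lym}
If $\cF\subseteq2^{[n]}\setminus\{\emptyset,[n]\}$ is $H_2$-free, then $\lambda_n(\cF)\le3$.
\end{thm}

The proof of Theorem \ref{old} (iv) uses the min-max partition of maximal chains \cite{GL}, and a single part can have average $3+\frac16$. We identify all parts with average above $3$ and pay for them from other parts. A different discharging argument on maximal chains, which also swaps elements of an ordering, appears in \cite{MMUW}.

For $\emptyset\ne M\subsetneq\Omega$, let
\[
\cS_\Omega(M)=\{\{x\}:x\in M\}\cup\{M\}\cup\{\Omega-y:y\in\Omega\setminus M\}.
\]
We will use that in an $O_2$-free poset every minimal element lies below every non-minimal element. Indeed, if a minimal $a$ is not below $a'$, and $a''<a'$, then $a,a',a''$ form an $O_2$. The next lemma refines the bound $\lambda_d(\cH)\le\frac76$ of \cite{P}.

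\begin{lem}\label{interval}
Let $\cH$ be an $O_2$-free family of nonempty proper subsets of a $d$-set $\Omega$.
\begin{enumerate}[(i)]
\item Suppose all members of $\cH$ are proper subsets of a set $K$ of size $a$, where $1\le a\le d-1$. Then $\lambda_d(\cH)\le a/d$. If $2\le a\le d-2$ and $\cH\ne\binom K1$, then $\lambda_d(\cH)\le a/d-1/\binom d2$.
\item We have $\lambda_d(\cH)\le1$ unless $\cH=\cS_\Omega(M)$ with $2\le|M|\le d-2$. In that case $\lambda_d(\cH)=1+1/\binom d{|M|}$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts by induction on $d$. For (i), apply (ii) on the ground set $K$. If $\lambda_a(\cH)\le1$ and $\cH$ contains $s$ singletons, then
\[
\lambda_d(\cH)\le\frac sd+\frac{a(a-1)}{d(d-1)}\left(1-\frac sa\right)=\frac ad-\frac{(a-s)(d-a)}{d(d-1)}.
\]
This suffices, as $s=a$ forces $\cH=\binom K1$. Otherwise $\cH=\cS_K(M)$ with $2\le m=|M|\le a-2$, and $d\ge5$. The $a-m+1$ members that are not singletons have sizes between $2$ and $d-2$, so
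\[
\lambda_d(\cH)+\frac1{\binom d2}\le\frac md+\frac{a-m+2}{\binom d2}\le\frac md+\frac{a-m+2}{2d}\le\frac ad.
\]

For (ii), we may assume that $\cH$ is not an antichain. The union $K$ of its minimal members is contained in all other members, and $1\le a=|K|\le d-1$. By (i) and its complementary form, the members strictly below $K$ have mass at most $a/d$, and those strictly above $K$ have mass at most $(d-a)/d$. We are done if $K\notin\cH$. If $a=1$ or $a=d-1$, then one of the two groups is empty, and its allowance $1/d$ covers $K$. Otherwise $K$ contributes at most $1/\binom d2$, so by (i) the total is at most $1$ unless $\cH=\cS_\Omega(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lym}]
Suppose a maximal chain $\sigma$ meets $\cF$ at least twice, with smallest member $A$ and largest member $F$. Put $\Omega=F\setminus A$ and $d=|\Omega|$. The \textit{class} of $\sigma$ consists of the $d!$ chains obtained by reordering $\Omega$. Its \textit{interior} is the $O_2$-free family
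\[
\cH=\{H\setminus A:H\in\cF,\ A\subsetneq H\subsetneq F\}.
\]
Set $w(\sigma)=1-\lambda_d(\cH)$. If $\sigma$ meets $\cF$ at most once, it forms a class by itself, and we set $w(\sigma)=3-|\sigma\cap\cF|$. Averaging over each class gives $\E w=3-\lambda_n(\cF)$.

If $\cH=\cS_\Omega(M)$ for some $M$, which is then unique, put
\[
t^+(\sigma)=\mathbf 1_{d-|M|\ge2}\Big/\binom d{|M|},\qquad t^-(\sigma)=\mathbf 1_{|M|\ge2}\Big/\binom d{|M|}.
\]
For all other chains put $t^+=t^-=0$. By Lemma \ref{interval} (ii), $w+t^-\ge0$. We will prove
\begin{equation}\label{oneside}
\E t^+\le\E(w+t^-).
\end{equation}
Taking complements preserves the hypotheses and $w$, and exchanges $t^+$ with $t^-$. So \eqref{oneside} also yields $\E t^-\le\E(w+t^+)$. The sum of the two inequalities gives $\E w\ge0$, as required.

Call a chain a \textit{source} if $t^+>0$ on it and it passes through $A\cup M$. Then $\E t^+$ is the proportion of sources among all chains. We map the sources injectively to chains so that the images make up at most a $w+t^-$ fraction of each class. This will prove \eqref{oneside}.

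\textit{The injection.} The part of a source up to $A$ is never changed. Call a nonempty $N\subseteq[n]\setminus A$ a \textit{member} if $A\cup N\in\cF$. After $A$, a source reads
\[
x_1,\dots,x_m,\ y_1,\dots,y_r,\ z,\ \dots,
\]
where $M=\{x_1,\dots,x_m\}$, $Y=\{y_1,\dots,y_r\}=\Omega\setminus M$, $m\ge1$ and $r\ge2$. The element $z$ exists because $[n]\notin\cF$. The part after $z$ is never changed either. The members contained in $M\cup Y$ are $M\cup Y$ itself and the sets of $\cS_\Omega(M)$. In particular, no member is contained in $Y$.

\textit{Type 1: some member $N$ is contained in $Y-y_r+z$.} Then $z\in N$, so $N$ is incomparable to both of the members $M\subsetneq C=(M\cup Y)-y_r$. As $\cF$ is $H_2$-free, no member contains $C+z$. The image is obtained by swapping $y_r$ and $z$. Its largest member is $C$, its interior is $\binom M1\cup\{M\}$, and it passes through $M$.

\textit{Type 2: there is no such member.} Let $j\in\{0,\dots,m\}$ be largest such that $F_j=Y\cup\{x_1,\dots,x_j,z\}$ is a member, and let $j=0$ if there is none. Since $F_m$ lies on the source above its largest member, $j<m$. The image is
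\[
y_1,\dots,y_r,\ x_1,\dots,x_j,\ z,\ x_{j+1},\dots,x_m,\ \dots.
\]
No initial segment of this sequence, except possibly $F_j$, is a member.

Every image has $A$ as its smallest set in $\cF$. Type 1 images meet $\cF$ at least three times, and type 2 images at most twice. From a type 1 image we recover the source by swapping the two entries after its largest member. In a type 2 image we can identify $z$. It is the last entry of $F_j$ if $F_j$ is a member. Otherwise it immediately precedes $x_1$, the first entry whose singleton is a member. After deleting $z$, the first initial segment that is a member is $M\cup Y$. This determines $M$, and hence the source. So the map is injective.

\textit{Counting images.} A class with no images needs only $w+t^-\ge0$, and a chain meeting $\cF$ at most once has $w\ge2$. Fix any other class. From now on $\Omega,d,\cH$ refer to this class, and $\pi$ is the fraction of its chains that are images. Let $X=\{x:\{x\}\in\cH\}$ and $j=|X|$.

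A type 2 image in this class orders $\Omega$ as $y_1,\dots,y_r,x_1,\dots,x_j,z$, where $r\ge2$ and $X=\{x_1,\dots,x_j\}$. It avoids $\cH$, and every set of $\cH$ that is not a singleton contains $z$. If $j=0$, then every set of $\cH$ also contains $y_r$. We distinguish four cases.

(a) \textit{The class contains a type 1 image.} Then $\cH=\binom X1\cup\{X\}$. If $j=1$, no image has the element of $X$ last in its ordering of $\Omega$, so $\pi\le1-1/d=w$. If $j\ge2$, then there is no type 2 image, as $X$ would have to contain $z$. So $\pi\le1/\binom dj$, while $w=1-j/d-1/\binom dj$. For $j\le d-2$ we get $w\ge1/d\ge\pi$. For $j=d-1$ we have $\cH=\cS_\Omega(X)$ and $w+t^-=1/d\ge\pi$.

In the other cases all images have type 2, and we show $\pi\le w$.

(b) \textit{$\cH$ is an antichain.} Then $w$ is exactly the fraction of chains avoiding $\cH$, so $\pi\le w$.

(c) \textit{$\cH$ is not an antichain and $j=0$.} Let $K$ be the intersection of all sets of $\cH$, and $a=|K|$. The last two entries of $\Omega$ in every image lie in $K$. So $2\le a\le d-1$ and $\pi\le\frac{a(a-1)}{d(d-1)}\le\frac{a-1}d$. By the complementary form of Lemma \ref{interval} (i), $\lambda_d(\cH)\le\frac1d+\frac{d-a}d$, so $w\ge\frac{a-1}d$.

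(d) \textit{$\cH$ is not an antichain and $j\ge1$.} Let $K$ be the intersection of the non-minimal sets of $\cH$. Put $a=|K|\le d-1$ and $e=a-j$. The set $K$ contains all minimal sets of $\cH$. In every image, $z\in K\setminus X$ and the $j$ entries before $z$ form $X$. As $1\le j\le d-3$, we obtain $e\ge1$ and
\[
\pi\le\frac ed\binom{d-1}{j}^{-1}\le\frac e{d(d-1)}.
\]
The singletons of $\cH$ have mass $j/d$. The other minimal sets form an antichain in $K\setminus X$ and have size at least $2$, so their mass is at most $\frac{e(e-1)}{d(d-1)}$. The non-minimal sets have mass $1/d$ if $a=d-1$. If $a\le d-2$, their mass is at most $\frac{d-a}d+1/\binom d2$, again by Lemma \ref{interval} (i). Altogether,
\[
d(d-1)w\ge e(d-e)-2\cdot\mathbf 1_{a\le d-2}.
\]
Here $d-e=j+(d-a)$ is at least $2$, and at least $3$ if $a\le d-2$. So the right side is at least $e$, and $w\ge\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diamond}]
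Three middle layers can be properly colored with three colors, so $\RLA(n,\Diamond)\ge\Sigma(n,3)$. As observed in \cite{P}, $H_2$ rainbow forces $\Diamond$, because the isolated element of $O_2$ differs in color from one of the other two. Thus $\RLA(n,\Diamond)\le\LA(n,H_2)$.

Let $\cF$ be $H_2$-free, and use \eqref{size} with $h=3$. If $\emptyset,[n]\notin\cF$, then Theorem \ref{lym} gives $|\cF|\le\Sigma(n,3)$. Otherwise, define $w$ as in the previous proof. Lemma \ref{interval} (ii) gives $w\ge-\frac16$, so $\lambda_n(\cF)\le3+\frac16$. Since $\cF$ contains a whole layer of size $1$, \eqref{size} gives
\[
\Sigma(n,3)-|\cF|\ge-\frac b6+(b-1)>-1.
\]
The left side is an integer, so it is nonnegative.
\end{proof}

\section{Concluding remarks}

Some lower bound on $n$ is necessary in Theorem \ref{tree}, since for small $n$ the formula can exceed $2^n$. Our proof uses compactness in Theorem \ref{force}, and we have not estimated $n_0(k)$.

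\begin{prob}
Does Theorem \ref{tree} hold with $n_0(k)=O(k)$?
\end{prob}

Let $\mathrm{re}^*(P)$ be the largest number of middle layers that, for all $n$, contain no copy of $P$ whose sets have distinct sizes. Patk\'os \cite{P} asked whether $\RLA(n,P)/\binom n{\lfloor n/2\rfloor}$ can have lower limit greater than $\mathrm{re}^*(P)$. We have not resolved this question. For every poset treated here the much stronger statement $\RLA(n,P)=\Sigma(n,\mathrm{re}^*(P))+O(n)$ holds. In particular, an example would need at least five elements and a cycle in its Hasse diagram.

\end{document}
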